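\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\A}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\cC}{\mathtt C}
\newcommand{\gcrys}{\mathfrak g\text{-}\mathtt{Crys}}
\newcommand{\la}{\lambda}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\title{Crystals, Bethe vectors and the Drinfeld associator}
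\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a semisimple Lie algebra. The eigenlines of its Gaudin algebras define a coboundary category, whose associator is parallel transport along a real interval. Halacheva, Kamnitzer, Rybnikov and Weekes proved that this category is equivalent to the category of normal $\fg$-crystals, and so settled a conjecture of Etingof.

We give a short proof of their theorem, by letting $q$ tend to $0$ in the Drinfeld--Kohno theorem. Our main tool is an identity which makes every Gaudin eigenline an adiabatic invariant of the Knizhnik--Zamolodchikov equation, even if the quadratic Hamiltonian has multiple eigenvalues. We also show that crystals admit only one commutor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two coboundary categories}
Let $\fg$ be a complex semisimple Lie algebra. Each dominant weight $\la\in\Lambda_+$ gives an irreducible representation $V(\la)$ and a crystal $B(\la)$. Finite disjoint unions of the $B(\la)$ form a monoidal category $\gcrys$, and the commutor of Henriques and Kamnitzer \cite{HK} makes it a coboundary category.

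A second coboundary category $\cC(\CE)$ comes from the Gaudin model. Its simple objects $S(\la)$ are again indexed by $\Lambda_+$. The copies of $S(\mu)$ in $S(\la_1)\otimes S(\la_2)$ are the eigenlines of a Gaudin algebra in $\Hom_\fg(V(\mu),V(\la_1)\otimes V(\la_2))$. The associator follows the eigenlines of the three-point Gaudin algebra $\A(0,z,1)$ from $z=0$ to $z=1$, and the commutor exchanges the two tensor factors (see Section~\ref{se:category}).

We will give a new proof of the main result of Halacheva, Kamnitzer, Rybnikov and Weekes \cite[Theorems 1.6 and 8.7]{HKRW}.

\begin{thm}\label{th:main}
There is an equivalence of coboundary categories $\cC(\CE)\cong\gcrys$ which sends $S(\la)$ to $B(\la)$ for every $\la\in\Lambda_+$.
\end{thm}

Etingof's conjecture, that the cactus group acts in the same way on Gaudin eigenlines and on crystal multiplicity sets, is a formal consequence \cite[Corollary 8.8]{HKRW}.

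\subsection{The limit of the Drinfeld associator}
The Drinfeld associator $\Phi_q$ is the regularized transport from $z=0$ to $z=1$ for the Knizhnik--Zamolodchikov (KZ) equation
\begin{equation}\label{eq:KZ}
G'=\hbar HG,\qquad H=\frac{\Omega^{(12)}}{z}+\frac{\Omega^{(23)}}{z-1},\qquad \hbar=\frac{\log q}{\pi i}.
\end{equation}
For $0<q<1$ this is a Schr\"odinger equation, and $q\to0$ is its adiabatic limit. The usual adiabatic theorem sees only the eigenspaces of $H$, and these need not be lines. We show that for any two Gaudin Hamiltonians $S,T$, the commutator $[T,\partial_zS]$ lies in the image of $[H,\,\cdot\,]$ (Proposition~\ref{pr:key}). One integration by parts then proves that, as $q\to0$, the operator $\Phi_q$ moves the Gaudin eigenlines by parallel transport (Theorem~\ref{th:adiabatic}).

On the other hand, the Drinfeld--Kohno theorem identifies $\Phi_q$ with the associator for representations of $U_q(\fg)$, and these tend to crystals. In the limit, each eigenline becomes a linear combination of crystal morphisms. Compatibility with associators forces the combination to have a single term (Proposition~\ref{pr:single}), and we obtain a monoidal equivalence. It respects the commutors automatically, because $\gcrys$ has only one (Corollary~\ref{co:unique}).

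We quote three results. The first is Rybnikov's simple spectrum theorem (Theorem~\ref{th:Ryb}), without which $\cC(\CE)$ is not defined. The other two are the Drinfeld--Kohno theorem (Theorem~\ref{th:DK}) and Kashiwara's basic theorems on crystal bases (Lemma~\ref{le:Kash}). From \cite{HKRW} we take only definitions.

\subsection{Earlier work}
The idea of passing to the crystal limit in the Drinfeld--Kohno theorem is Etingof's. Rybnikov \cite{R1} carried it out for $\mathfrak{sl}_2$, using Varchenko's asymptotic solutions of the KZ equation \cite{V} and the work of Kamnitzer and Tingley on the unitarized $R$-matrix \cite{KT}. This is the closest precedent for our proof. Bethe vectors appear as leading terms of KZ solutions in \cite{RV}, and Xu \cite{X} obtained $\mathfrak{gl}_n$-crystals from a similar limit of Stokes matrices. White \cite{W} proved Etingof's conjecture in type A by way of Schubert calculus.

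The proof for general $\fg$ in \cite{HKRW}, whose strategy is continued in \cite{KR}, takes another route. It compactifies the family of shift of argument algebras and several families of inhomogeneous Gaudin algebras, extends cyclicity to their limits, builds a crystal on the eigenlines in $V(\la)$, and recognizes this crystal by reduction to rank two. We need none of these steps. In exchange, we do not recover the results of \cite{HKRW} on shift of argument algebras.

Several of our techniques are borrowed. Lemma~\ref{le:KZ} is a form of the usual derivation of the KZ equation from coinvariants, in the setting of \cite{FFR}. Varying central elements to first order in the level is familiar from the Poisson structure on the centre \cite{F} and from the work of Frenkel and Teleman \cite{FT}. The integration by parts is the standard proof of the adiabatic theorem \cite{Kato,ASY}. Proposition~\ref{pr:cocycle} is a crystal counterpart of the computation of invariant cocycles for $U_q(\fg)$ by Neshveyev and Tuset \cite{NT3}. We have not found Propositions~\ref{pr:cocycle}, \ref{pr:key} or \ref{pr:single} in the literature.

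\subsection{Notation}
For $\ul=(\la_1,\dots,\la_n)$ we put
\begin{align*}
V(\ul)^\mu&=\Hom_\fg(V(\mu),V(\la_1)\otimes\dots\otimes V(\la_n)),\\
B(\ul)^\mu&=\Hom(B(\mu),B(\la_1)\otimes\dots\otimes B(\la_n)).
\end{align*}
Each $V(\la)$ has an inner product invariant under the compact form of $\fg$. The operator norm then makes $V(\ul)^\mu$ a Hilbert space. We normalize the invariant form on each simple factor of $\fg$ so that short roots have square length $2$. We fix an orthonormal basis $\{g_a\}$ of $\fg$ and put $\Omega=\sum_ag_a\otimes g_a$, which acts by Hermitian operators. Superscripts in parentheses indicate tensor factors. Numbered results in the references follow the arXiv versions, where these exist.

\section{Crystals}

\subsection{Tensor products}
We write $b_\la$ for the highest weight element of $B(\la)$. Morphisms of crystals are maps which commute with $\wt$, $e_i$ and $f_i$. Thus a morphism $B(\la)\to B$ amounts to a highest weight element of weight $\la$ in $B$. We use the tensor product rule of \cite{HKRW}, which is the opposite of Kashiwara's:
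\begin{equation}\label{eq:rule}
\begin{aligned}
&e_i\text{ acts on the first factor of }a\otimes b\text{ if }\eps_i(a)>\varphi_i(b),\\
&f_i\text{ acts on the first factor of }a\otimes b\text{ if }\eps_i(a)\ge\varphi_i(b),
\end{aligned}
\end{equation}
and otherwise they act on the second factor. Put $\eps(a)=\sum_i\eps_i(a)\omega_i$, where the $\omega_i$ are the fundamental weights, and write $\la\le\eta$ if $\eta-\la$ is dominant. By \eqref{eq:rule}, the highest weight elements of $A\otimes B(\eta)$ are the $a\otimes b_\eta$ with $\eps(a)\le\eta$. Likewise, the first factor of a lowest weight element of $A\otimes B$ is a lowest weight element of $A$.

\begin{lem}\label{le:weights}
Let $\iota,\iota'\in B(\la_1,\la_2)^\mu$. Suppose that for every $b\in B(\mu)$, the first factors of $\iota(b)$ and $\iota'(b)$ have the same weight. Then $\iota=\iota'$.
\end{lem}

\begin{proof}
Go from $b_\mu$ to the lowest element $b$ of $B(\mu)$ by a sequence of operators $f_i$, and follow the two images of this path. Both images start with second factor $b_{\la_2}$. At each step, the weights show that $f_i$ acts on the same factor in both. So $\iota(b)$ and $\iota'(b)$ have the same second factor. Their first factors are both the lowest element of $B(\la_1)$. Hence $\iota(b)=\iota'(b)$, and $\iota=\iota'$ because $B(\mu)$ is connected.
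\end{proof}

\subsection{Uniqueness of the commutor}
The commutor of a coboundary category is a natural isomorphism $\sigma_{A,B}:A\otimes B\to B\otimes A$ with $\sigma_{B,A}\sigma_{A,B}=1$ which satisfies the hexagon axiom. With associators suppressed, this axiom reads
\begin{equation}\label{eq:hex}
(1\otimes\sigma_{A,B})\,\sigma_{A\otimes B,C}=(\sigma_{B,C}\otimes1)\,\sigma_{A,B\otimes C}.
\end{equation}
The crystal commutor has these properties by \cite{HK}. We will not need its definition.

\begin{prop}\label{pr:cocycle}
Let $J_{A,B}$ be an automorphism of $A\otimes B$, natural in $A,B\in\gcrys$, such that
\begin{equation}\label{eq:cocycle}
J_{A\otimes B,C}\,(J_{A,B}\otimes1)=J_{A,B\otimes C}\,(1\otimes J_{B,C}).
\end{equation}
Then $J=1$.
\end{prop}

\begin{proof}
Since $J$ preserves highest weight elements, for $\eta\ge\eps(a)$ we can define $u_\eta(a)$ by
\[
J(a\otimes b_\eta)=u_\eta(a)\otimes b_\eta .
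\]
The element $u_\eta(a)$ has the same weight as $a$, and by naturality it lies in the same component. Therefore
\begin{itemize}
\item[($*$)] $u_\eta(a)=a$ if $a$ is a highest weight element, or is obtained from one by a single $f_i$,
\end{itemize}
since such an $a$ is the only element of its weight in its component.

Apply \eqref{eq:cocycle} to a highest weight element $a\otimes b\otimes b_\eta$. On the right, $u_\eta(b)\otimes b_\eta$ generates a copy of $B(\eta+\wt b)$, so naturality gives
\begin{equation}\label{eq:u}
u_\eta(J(a\otimes b))=u_{\eta+\wt b}(a)\otimes u_\eta(b).
\end{equation}
Take $b=b_\la$ with $\la\ge\eps(a)$. By ($*$), the left side is $u_\la(a)\otimes b_\la$. So $u_\la(a)=u_{\la+\eta}(a)$ for all dominant $\eta$, and $u(a):=u_\la(a)$ does not depend on $\la$. Taking $\eta$ large in \eqref{eq:u}, we get
\[
u(J(a\otimes b))=u(a)\otimes u(b)\quad\text{for all }a,b.
\]
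It remains to show that $u$ is the identity.

By ($*$), $u$ fixes highest weight elements. Suppose that $u(a)=a$ and $f_ia\ne0$, and put $\la=\eps(a)$. Then $a\otimes b_\la$ is a highest weight element fixed by $J$. By \eqref{eq:rule} we have $f_i(a\otimes b_\la)=f_ia\otimes b_\la$. This element is fixed by $J$, and by ($*$) it is fixed by $u$. Hence
\[
f_ia\otimes b_\la=u(J(f_ia\otimes b_\la))=u(f_ia)\otimes b_\la .
\]
So $u$ fixes $f_ia$, and by induction it fixes everything.
\end{proof}

\begin{cor}\label{co:unique}
The crystal commutor $\sigma$ is the only natural isomorphism $A\otimes B\to B\otimes A$ on $\gcrys$ which satisfies \eqref{eq:hex}.
\end{cor}

\begin{proof}
Let $\sigma'$ be another, and put $J_{A,B}=\sigma_{A,B}^{-1}\sigma'_{A,B}$. Let $s$ and $s'$ be the maps \eqref{eq:hex} for $\sigma$ and $\sigma'$. By naturality, both sides of \eqref{eq:cocycle} equal $s^{-1}s'$. So $J=1$.
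\end{proof}

\section{Gaudin algebras and their eigenlines}

\subsection{The definition}
The Gaudin algebras of a direct sum are the tensor products of those of the summands. We therefore give the definition for simple $\fg$, following \cite{FFR,F}.

Let $\hg=\fg((t))\oplus\C K$ be the affine Lie algebra, with cocycle $\Res_{t=0}(\partial_t\gamma_1,\gamma_2)\,dt$, and let $\hg_-=t^{-1}\fg[t^{-1}]$. Define $c$ by $\sum_a[g_a,[g_a,g]]=2cg$ for $g\in\fg$, so that $K=-c$ is the critical level. For an indeterminate $\kappa$, let
\[
\VV=U(\hg_-)[\kappa]
\]
be the vacuum module of level $K=\kappa-c$. Here $\hg_-$ acts by left multiplication and $\fg[[t]]\cdot1=0$. The Feigin--Frenkel centre is
\[
\A=\{S\in U(\hg_-):\fg[[t]]\cdot S\subset\kappa\VV\}.
\]
It is a commutative subalgebra of $U(\hg_-)^\fg$.

For distinct non-zero $w_1,\dots,w_n$, the evaluation map $\gamma(t)\mapsto\sum_j\gamma(w_j)^{(j)}$ extends to a homomorphism $U(\hg_-)\to U(\fg)^{\otimes n}$. The image of $\A$ is the \emph{Gaudin algebra} $\A(w_1,\dots,w_n)$, and it acts on each $V(\ul)^\mu$. It is unchanged by affine transformations of the line, so we may allow one of the points to be $0$. In particular there is a single two-point algebra $\A(1,0)$.

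The following is due to Rybnikov. The extension of the family is \cite[Theorem 3.13]{R1}, and the simplicity of the spectrum is proved in \cite{R2}.

\begin{thm}\label{th:Ryb}
The algebra $\A(1,0)$ is diagonalizable with simple spectrum on each $V(\la_1,\la_2)^\mu$. Let $\CE(\la_1,\la_2)^\mu$ be its set of eigenlines.

The algebras $\A(0,z,1)$ extend to an algebraic family over $\mathbb P^1$, and for real $z$ they are diagonalizable with simple spectrum on each $V(\la_1,\la_2,\la_3)^\nu$. The eigenlines at $z=0$ and at $z=1$ are, respectively,
\begin{align*}
(x\otimes1)\,y,&\qquad (x,y)\in\bigsqcup\nolimits_\mu\CE(\la_1,\la_2)^\mu\times\CE(\mu,\la_3)^\nu,\\
(1\otimes x')\,y',&\qquad (x',y')\in\bigsqcup\nolimits_{\mu'}\CE(\la_2,\la_3)^{\mu'}\times\CE(\la_1,\mu')^\nu.
\end{align*}
\end{thm}

We choose a unit vector in each line of $\CE(\la_1,\la_2)^\mu$ and denote the vector and the line by the same letter.

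\subsection{The category of eigenlines}\label{se:category}
Near any $z_0\in[0,1]$, the family $\A(0,z,1)$ has a regular section with distinct eigenvalues on $V(\ul)^\nu$. So the projectors onto the eigenlines are real analytic functions on the closed interval $[0,1]$. Following them from $0$ to $1$ gives a bijection
\[
\alpha:(x,y)\mapsto(x',y')
\]
between the two indexing sets in Theorem~\ref{th:Ryb}.

The objects of $\cC(\CE)$ are finite $\Lambda_+$-graded sets, and its morphisms are graded maps. The object $S(\la)$ is a point in degree $\la$. The tensor product is
\[
(A\otimes B)_\mu=\bigsqcup_{\la_1,\la_2}\CE(\la_1,\la_2)^\mu\times A_{\la_1}\times B_{\la_2}.
\]
The associator is induced by $\alpha$, and the commutor by the flip $V(\la_1)\otimes V(\la_2)\to V(\la_2)\otimes V(\la_1)$.

The commutor is clearly involutive. It also satisfies the hexagon axiom. Indeed, both sides of \eqref{eq:hex} are induced by reversing three tensor factors. This reversal takes $\A(0,z,1)$ to $\A(1,z,0)=\A(0,1-z,1)$, so it intertwines $\alpha$ with $\alpha^{-1}$. We will not need the pentagon axiom.

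\section{The adiabatic limit of the KZ equation}

In this section and the next, $\fg$ is simple.

\subsection{Varying the level}
Let $0<z<1$ and $(w_1,w_2,w_3)=(1,1+z,2)$. We write $X\mapsto\ol X$ for evaluation at these points, extended $\C[\kappa]$-linearly to $\VV$. Thus $\ol X$ is a function of $z$, and $\ol\A=\A(0,z,1)$. On functions of $z$, a prime denotes $d/dz$. The operator in \eqref{eq:KZ} is $H=\sum_{j\ne2}\Omega^{(2j)}/(w_2-w_j)$. Put
\[
\xi_a=\frac{g_a}{t-w_2}\in\fg[[t]],\qquad R(X)=\sum_ag_a^{(2)}\,\ol{\xi_a\cdot X}\quad(X\in\VV).
\]

\begin{lem}\label{le:KZ}
We have $R(X)=\kappa\,\ol X{}'-[H,\ol X]$.
\end{lem}

\begin{proof}
Both sides vanish for $X=1$, and $\kappa\frac{d}{dz}-[H,\,\cdot\,]$ is a derivation. So it suffices to show that, for $\gamma\in\hg_-$,
\begin{equation}\label{eq:step}
R(\gamma X)=\ol\gamma\,R(X)+\bigl(\kappa\,\ol\gamma{}'-[H,\ol\gamma]\bigr)\ol X .
\end{equation}
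Put $g=\gamma(w_2)$ and $\delta(t)=(\gamma(t)-g)/(t-w_2)\in\hg_-$. Then $\delta(w_2)=(\partial_t\gamma)(w_2)$, so $\ol\gamma{}'=\delta(w_2)^{(2)}$. The commutation relations of $\hg$ give
\[
\xi_a\cdot\gamma X=\gamma\,(\xi_a\cdot X)+\frac{[g_a,g]}{t-w_2}\cdot X+\Bigl([g_a,\delta]+(\kappa-c)\bigl(g_a,\delta(w_2)\bigr)\Bigr)X .
\]
Evaluate, multiply on the left by $g_a^{(2)}$, and sum over $a$. We have $g_a^{(2)}\ol\gamma=\ol\gamma\,g_a^{(2)}+[g_a,g]^{(2)}$, and the invariance of $\Omega$ says that
\[
\sum_a\bigl([g_a,g]\otimes g_a+g_a\otimes[g_a,g]\bigr)=0 .
\]
Hence the first two terms together contribute $\ol\gamma\,R(X)$. The same invariance gives $\sum_ag_a[g_a,v]=cv$ in $U(\fg)$ for $v\in\fg$, and then
\[
\sum_ag_a^{(2)}\,\ol{[g_a,\delta]}
=c\,\ol\gamma{}'+\sum_{j\ne2}\frac{[\Omega^{(2j)},\gamma(w_j)^{(j)}+g^{(2)}]}{w_j-w_2}
=c\,\ol\gamma{}'-[H,\ol\gamma].
\]
The central term adds $(\kappa-c)\ol\gamma{}'$ to this, which proves \eqref{eq:step}.
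\end{proof}

For $S\in\A$, the element $R(S)$ is divisible by $\kappa$. Therefore
\begin{equation}\label{eq:central}
[H,\ol S]=0,\qquad R(S)=\kappa\,\ol S{}'.
\end{equation}

\begin{prop}\label{pr:key}
For any $S,T\in\A$ there exists $Z\in U(\hg_-)^\fg$ such that $[\ol T,\ol S{}']=[H,\ol Z]$.
\end{prop}

\begin{proof}
We use the vertex algebra structure of $\VV$ over $\C[\kappa]$ (see \cite[Chapter 2]{F}). Each $X\in\VV$ has modes $X_{(n)}\in\End\VV$, which are linear in $X$ and are locally finite sums of products of elements of $\hg$. They satisfy $X_{(-1)}1=X$, $X_{(n)}1=0$ for $n\ge0$, and
\begin{equation}\label{eq:modes}
[gt^m,X_{(n)}]=\sum_{j\ge0}\binom mj\,(gt^j\cdot X)_{(m+n-j)}\qquad(g\in\fg).
\end{equation}
Modulo $\kappa$, this formula shows that $S_{(-1)}$ commutes with $\hg$. So it is right multiplication by $S$, and it commutes with every $X_{(n)}$. The same holds for $T$. Hence, modulo $\kappa$,
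\[
S_{(-1)}X\equiv XS,\qquad X_{(-1)}T\equiv XT,\qquad X_{(n)}T\equiv0\quad(n\ge0).
\]
Define $Z\in U(\hg_-)$ by $S_{(-1)}T\equiv TS+\kappa Z \pmod{\kappa^2}$. It is $\fg$-invariant because $S$ and $T$ are.

For $m\ge0$, formula \eqref{eq:modes} gives
\begin{align*}
gt^m\cdot S_{(-1)}T&=S_{(-1)}(gt^m\cdot T)+\sum_{j=0}^m\binom mj(gt^j\cdot S)_{(m-1-j)}T\\
&\equiv(gt^m\cdot T)\,S+(gt^m\cdot S)\,T\pmod{\kappa^2},
\end{align*}
since $gt^m\cdot T$ and all the $gt^j\cdot S$ are divisible by $\kappa$. Consequently
\[
R(TS+\kappa Z)\equiv R(T)\,\ol S+R(S)\,\ol T\pmod{\kappa^2}.
\]
By Lemma~\ref{le:KZ} and \eqref{eq:central}, the coefficient of $\kappa$ in this congruence is
\[
(\ol T\,\ol S)'-[H,\ol Z]=\ol T{}'\,\ol S+\ol S{}'\,\ol T,
\]
which is the required identity.
\end{proof}

\subsection{The Drinfeld associator}
Fix $\ul=(\la_1,\la_2,\la_3)$ and $\nu$, and let $0<q<1$. Since $\hbar$ is imaginary and $H$ is Hermitian, equation \eqref{eq:KZ} has a solution $G$ on $(0,1)$ with values in the unitary group of $V(\ul)^\nu$. The Drinfeld associator is the unitary operator
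\begin{equation}\label{eq:Phi}
\Phi_q=\lim_{a\to0^+}a^{-\hbar\Omega^{(23)}}\,G(1-a)\,G(a)^{-1}\,a^{\hbar\Omega^{(12)}}
\end{equation}
(see \cite[Section 1]{NT1}). Let $P(z)$, for $0\le z\le1$, be the projector onto a continuously varying eigenline of $\A(0,z,1)$, along the other eigenlines.

\begin{thm}\label{th:adiabatic}
We have $\|\Phi_qP(0)-P(1)\Phi_q\|\to0$ as $q\to0$.
\end{thm}

\begin{proof}
We first find a smooth function $Y:(0,1)\to\End V(\ul)^\nu$ with
\begin{equation}\label{eq:Y}
P'=[H,Y].
\end{equation}
By a partition of unity, it is enough to do so locally. Since the spectrum is simple, we can locally write $P=\sum_jp_j\ol{S_j}$, with $S_j\in\A$ and smooth scalar functions $p_j$. The $\ol{S_j}$ commute, so Proposition~\ref{pr:key} gives
\[
[P,P']=\sum_{j,k}p_jp_k\,[\ol{S_j},\ol{S_k}{}']=[H,N]
\]
for a smooth function $N$. From $P^2=P$ we get $P'=[P,[P,P']]$. As $P$ commutes with $H$, we may take $Y=[P,N]$.

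Letting $z$ tend to $0$ and to $1$ in $[H,P]=0$, we see that $P(0)$ commutes with $\Omega^{(12)}$ and $P(1)$ with $\Omega^{(23)}$. All the factors in \eqref{eq:Phi} are unitary, $P$ is continuous on $[0,1]$, and $(G^{-1}PG)'=G^{-1}P'G$. Hence
\[
\|\Phi_qP(0)-P(1)\Phi_q\|=\lim_{a\to0^+}\Bigl\|\bigl[G^{-1}PG\bigr]_a^{1-a}\Bigr\|=\Bigl\|\int_0^1G^{-1}P'G\,dz\Bigr\|.
\]
Fix $\epsilon>0$. The intervals $[0,\epsilon]$ and $[1-\epsilon,1]$ contribute at most $2\epsilon\max_{[0,1]}\|P'\|$, whatever the value of $q$. On the rest of the interval, \eqref{eq:Y} gives
\[
G^{-1}P'G=\hbar^{-1}\bigl(G^{-1}Y'G-(G^{-1}YG)'\bigr).
\]
Since $Y$ does not depend on $q$, the integral over $[\epsilon,1-\epsilon]$ is $O(|\hbar|^{-1})$. Now let $q\to0$, and then $\epsilon\to0$.
\end{proof}

\section{The crystal limit}

\subsection{Quantum groups}
For $0<q<1$, let $U_q(\fg)$ be the quantized enveloping algebra in the presentation of \cite[Section 1]{NT1}. It has generators $X_i$, $Y_i=X_i^*$ and $K_i=K_i^*$, with $K_i$ group-like and $\Delta(X_i)=X_i\otimes K_i+K_i^{-1}\otimes X_i$. Let $V_q(\la)$ be its irreducible unitary module of highest weight $\la$, and define $V_q(\ul)^\mu$ in the same way as $V(\ul)^\mu$.

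We use the Drinfeld--Kohno theorem as an equivalence of monoidal categories, due to Drinfeld \cite{D} and to Kazhdan and Lusztig \cite{KL}. The following unitary form is \cite[Theorem 1.1]{NT1}; see also \cite{NT2}.

\begin{thm}\label{th:DK}
Let $0<q<1$. There are unitary identifications $V(\la)=V_q(\la)$, and unitary operators $\CF_{M,N}$ on $M\otimes N$, natural in the finite-dimensional unitary $\fg$-modules $M$ and $N$, with the following properties.
\begin{enumerate}
\item The map $F_q:x\mapsto\CF x$ is an isomorphism from $V(\la_1,\la_2)^\mu$ to $V_q(\la_1,\la_2)^\mu$.
\item On $M_1\otimes M_2\otimes M_3$ we have
\[
(1\otimes\CF_{M_2,M_3})\,\CF_{M_1,M_2\otimes M_3}\,\Phi_q=(\CF_{M_1,M_2}\otimes1)\,\CF_{M_1\otimes M_2,M_3}.
\]
\end{enumerate}
\end{thm}

In particular $F_q$ is an isometry. Applying the unitary operator $(1\otimes\CF_{M_2,M_3})\CF_{M_1,M_2\otimes M_3}$ and using naturality, we get, for $x,y,x',y'$ as in Theorem~\ref{th:Ryb} and $\zeta\in\C$,
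\begin{multline}\label{eq:norms}
\bigl\|\Phi_q(x\otimes1)y-\zeta(1\otimes x')y'\bigr\|\\
=\bigl\|(F_q(x)\otimes1)F_q(y)-\zeta(1\otimes F_q(x'))F_q(y')\bigr\|.
\end{multline}

\subsection{Crystal bases at small $q$}
Let $\C B(\la)$ be the Hilbert space with orthonormal basis $B(\la)$. We regard the elements of $B(\la_1,\la_2)^\mu$ as linear maps $\C B(\mu)\to\C B(\la_1)\otimes\C B(\la_2)$ and write $\C B(\la_1,\la_2)^\mu$ for their span. These maps have disjoint images, so they are linearly independent, and every non-zero element of their span is injective.

The next lemma restates Kashiwara's theorems for real $q$; compare \cite[Section 2]{MY}.

\begin{lem}\label{le:Kash}
There are unitary identifications $V_q(\la)=\C B(\la)$, each defined for all sufficiently small $q$, under which every subspace $V_q(\la_1,\la_2)^\mu$ tends to $\C B(\la_1,\la_2)^\mu$ as $q\to0$.
\end{lem}

\begin{proof}
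The generators used in \cite{K} are $q_i^{1/2}K_i^{-1}X_i$, $q_i^{-1/2}Y_iK_i$ and $K_i^2$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$. In these terms our coproduct is the opposite of Kashiwara's, in agreement with \eqref{eq:rule}, and $*$ is the anti-involution which defines his invariant forms.

We use the following facts over $\mathbb Q(q)$ \cite[Theorems 1--3 and Proposition 5.1.1]{K}. The irreducible module of highest weight $\la$ has a crystal basis $(L(\la),B(\la))$. Its invariant form is regular at $q=0$ on $L(\la)$, and $B(\la)$ is orthonormal modulo $q$. A tensor product of crystal bases is a crystal basis, and every crystal basis is isomorphic to a direct sum of the $(L(\mu),B(\mu))$. Hence each $\iota\in B(\la_1,\la_2)^\mu$ is the reduction modulo $q$ of a module map $\iota_q$ which preserves the lattices.

Lift each $B(\la)$ to a basis of weight vectors of $L(\la)$. In these bases, the generators, the Gram matrix $\Gamma_q$ and the $\iota_q$ have entries which are rational in $q$, so they can be specialized at small $q>0$. The specialized module has the character of $V(\la)$, so it is $V_q(\la)$. Moreover $\Gamma_q\to1$ and $\iota_q\to\iota$. Changing the basis by $\Gamma_q^{-1/2}$ makes it orthonormal and does not affect the limits. Finally, the number of the $\iota$ is the dimension of $V_q(\la_1,\la_2)^\mu$.
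\end{proof}

\subsection{Passing to the limit}
Regard $F_q$ as a map into the fixed space $\Hom_\C(\C B(\mu),\C B(\la_1)\otimes\C B(\la_2))$. It is an isometry, and there are countably many triples $(\la_1,\la_2,\mu)$. So along some sequence $q\to0$, the maps $F_q$ converge for all triples at once. By Lemma~\ref{le:Kash}, the limits are isomorphisms
\[
F:V(\la_1,\la_2)^\mu\longrightarrow\C B(\la_1,\la_2)^\mu .
\]

\begin{prop}\label{pr:limit}
If $\alpha(x,y)=(x',y')$, then $(F(x)\otimes1)F(y)$ is a non-zero multiple of $(1\otimes F(x'))F(y')$.
\end{prop}

\begin{proof}
Let $P$ be the projector for which $P(0)$ has image $\C(x\otimes1)y$. Then $P(1)\Phi_q(x\otimes1)y=\zeta_q(1\otimes x')y'$ for some bounded scalars $\zeta_q$. By Theorem~\ref{th:adiabatic}, the left side of \eqref{eq:norms} tends to $0$ when $\zeta=\zeta_q$. Pass to a subsequence along which $\zeta_q$ converges. The right side of \eqref{eq:norms} then gives the proportionality, and both maps are injective.
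\end{proof}

\section{The equivalence}

\subsection{From eigenlines to crystal morphisms}
We continue for the moment to assume that $\fg$ is simple.

\begin{prop}\label{pr:single}
For each $x\in\CE(\la_1,\la_2)^\mu$, the map $F(x)$ is a multiple of a single crystal morphism $\iota_x\in B(\la_1,\la_2)^\mu$.
\end{prop}

\begin{proof}
For any dominant $\la,\eta,\nu$ and any $y\in V(\la,\eta)^\nu$, the description of highest weight elements in a tensor product shows that
\[
F(y)\,b_\nu=v(y)\otimes b_\eta
\]
for a vector $v(y)\in\C B(\la)$ of weight $\nu-\eta$.

Choose $\eta$ with $\eta\ge\eps(b)$ for all $b\in B(\mu)$. Then every $b\otimes b_\eta$ is a highest weight element. Since $F$ is onto, the vectors $v(y)$ with $y\in\bigsqcup_\nu\CE(\mu,\eta)^\nu$ span $\C B(\mu)$. For such a $y$, let $(x',y')=\alpha(x,y)$ and evaluate the two maps of Proposition~\ref{pr:limit} on $b_\nu$. After removing the last factor $b_\eta$, we find that
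\[
F(x)\,v(y)\in\C\;v(y')\otimes v(x').
\]
So the image of $F(x)$ is spanned by tensor products of weight vectors. It is therefore stable under $\pi\otimes1$, where $\pi$ is the projection onto any weight space of $\C B(\la_1)$.

Write $F(x)=\sum_\iota m_\iota\,\iota$. The vectors $F(x)b=\sum_\iota m_\iota\,\iota(b)$, for $b\in B(\mu)$, span the image and have pairwise disjoint supports in the basis $B(\la_1)\otimes B(\la_2)$. The operator $\pi\otimes1$ is diagonal in this basis, so each $F(x)b$ is an eigenvector for it. Hence, for each $b$, the first factors of all the $\iota(b)$ with $m_\iota\ne0$ have the same weight. By Lemma~\ref{le:weights}, only one $m_\iota$ is non-zero.
\end{proof}

\subsection{Compatibility with associators}
Since $F$ is an isomorphism and the eigenlines give a basis, $x\mapsto\iota_x$ is a bijection from $\CE(\la_1,\la_2)^\mu$ to $B(\la_1,\la_2)^\mu$. Proportional crystal morphisms are equal, so Proposition~\ref{pr:limit} becomes
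\begin{equation}\label{eq:assoc}
(\iota_x\otimes1)\,\iota_y=(1\otimes\iota_{x'})\,\iota_{y'}\qquad\text{whenever }\alpha(x,y)=(x',y').
\end{equation}

Now let $\fg$ be semisimple. The sets $\CE(\la_1,\la_2)^\mu$ and $B(\la_1,\la_2)^\mu$ are products over the simple factors of $\fg$, and both $\alpha$ and the composition of crystal morphisms act factor by factor. Taking products, we again get bijections $x\mapsto\iota_x$ which satisfy \eqref{eq:assoc}.

Define $\Psi:\cC(\CE)\to\gcrys$ by $\Psi(A)=\bigsqcup_\la A_\la\times B(\la)$. This is an equivalence of categories, because the only morphisms between the connected crystals $B(\la)$ are the identities. The maps $(x,b)\mapsto\iota_x(b)$ give isomorphisms
\[
\Psi(S(\la_1)\otimes S(\la_2))=\bigsqcup_\mu\CE(\la_1,\la_2)^\mu\times B(\mu)\longrightarrow B(\la_1)\otimes B(\la_2).
\]
Taking disjoint unions, we obtain a natural isomorphism $\Psi(A\otimes B)\cong\Psi(A)\otimes\Psi(B)$. Its compatibility with the associators is exactly \eqref{eq:assoc}. So $\Psi$ is a monoidal equivalence, and it sends $S(\la)$ to $B(\la)$.

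\subsection{Compatibility with commutors}
Use $\Psi$ to carry the commutor of $\cC(\CE)$ over to $\gcrys$. By Section~\ref{se:category}, the result is a natural isomorphism which satisfies \eqref{eq:hex}. By Corollary~\ref{co:unique}, it is the crystal commutor. Hence $\Psi$ is an equivalence of coboundary categories, and Theorem~\ref{th:main} is proved. \qed

\begin{rem}
Two monoidal structures on $\Psi$ differ by an automorphism $J$ which satisfies \eqref{eq:cocycle}, so they coincide by Proposition~\ref{pr:cocycle}. Thus the bijections $x\mapsto\iota_x$ do not depend on the operators $\CF$ or on the sequence $q\to0$, and they agree with the bijections constructed in \cite{HKRW}.
\end{rem}

\end{document}
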